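\documentclass[twoside,final]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\dV}{\,d\mathrm{Vol}}

\begin{document}

\title[Vortex standing waves]{A Short Existence Proof for Higher Dimensional Vortex Standing Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Marzuola and Taylor on the existence of
spherical and axial vortex standing waves for nonlinear Schr\"odinger equations,
including the convergence of extremizing sequences. Concentration-compactness is
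replaced by one inequality, obtained by cutting a function in two at a median.
The energy and Weinstein problems reduce to the problem at fixed frequency by the
inequality of arithmetic and geometric means.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold $M$, the function $v(t,x)=e^{i\lambda t}u(x)$ satisfies
the nonlinear Schr\"odinger equation $iv_t+\Delta v+|v|^{p-1}v=0$ exactly when
\begin{equation}\label{pde}
-\Delta u+\lambda u=|u|^{p-1}u.
\end{equation}
Let a compact Lie group $G$ act isometrically on $M$, and let $\pi$ be a unitary
representation of $G$ on a finite dimensional space $V$. A \emph{vortex standing
wave} is a nonzero solution of \eqref{pde} in
\[
H^1_\pi(M)=\{u\in H^1(M,V): u(gx)=\pi(g)u(x)\ \text{for all } g\in G\}.
\]
We assume this space is nonzero. For the Dirichlet boundary condition, read
$H^1_0$ for $H^1$. Planar vortices are studied, for example, in \cite{FG}.
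Marzuola and Taylor \cite{MT}, building on \cite{CMMT}, constructed vortices in
the following two settings, with $n\ge2$.

In the \emph{spherical} setting, $M=I\times\Sph^{n-1}$ has metric $dr^2+h(r)$,
and $G$ acts transitively on $\Sph^{n-1}$, preserving each $h(r)$. The interval
$I$ is $[1,\infty)$, $\RR$, or $[0,\infty)$; in the last case $\{r=0\}$ is
collapsed to a smooth point. With $A(r)$ the area of the orbit at $r$, we assume
\begin{equation}\label{eta}
\eta(s)=\Bigl(\int_s^{s+1}\frac{dr}{A(r)}\Bigr)^{1/2}\longrightarrow0
\quad\text{as } |s|\to\infty.
\end{equation}
In \cite{MT} it is assumed that either $\int_{|r|\ge1}dr/A<\infty$, or
$A\to\infty$ with $A'/A$ bounded at infinity. Each of these implies \eqref{eta}.

In the \emph{axial} setting, $M=\RR^n\times\RR^k$ with $k\ge1$ and coordinates
$(x,y)$. The group $G\subset SO(n)$ acts on $x$, transitively on $\Sph^{n-1}$,
and $r=|x|$.

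Put $d=1$ if $I$ is $[1,\infty)$ or $\RR$, and $d=\dim M$ in all other cases.
Throughout,
\[
1<p<\infty,\qquad p<\frac{d+2}{d-2}\ \text{ if } d\ge3,\qquad q=p+1.
\]
Write $\|\cdot\|_q$ for the norm of $L^q(M)$, and set
\[
J_p(u)=\|u\|_q^q,\quad F_\lambda(u)=\|\nabla u\|_2^2+\lambda\|u\|_2^2,\quad
E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1qJ_p(u).
\]
Given $\beta>0$, there are three extremal problems over nonzero $u\in H^1_\pi(M)$:
\begin{gather*}
\II(\beta,\pi)=\inf\{F_\lambda(u):J_p(u)=\beta\},\qquad
\EE(\beta,\pi)=\inf\{E(u):\|u\|_2^2=\beta\},\\
\WW(\pi)=\sup\frac{J_p(u)}{\|u\|_2^a\|\nabla u\|_2^b},\qquad
b=\frac{d(p-1)}2,\quad a=q-b>0.
\end{gather*}
Let $\delta\ge0$ be the infimum of $\|\nabla u\|_2^2/\|u\|_2^2$ over the same
functions. It is at least the bottom of the spectrum of $-\Delta$. We say that a
sequence \emph{subconverges} if it has a subsequence converging in $H^1$-norm,
after translations in $y$ in the axial setting.

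\begin{main-theorem}
The following hold in both settings.
\begin{enumerate}
\item[(a)] If $\lambda>-\delta$, then $\II(\beta,\pi)>0$ and every minimizing
sequence for $\II(\beta,\pi)$ subconverges.
\item[(b)] If $\EE(\beta,\pi)<\delta\beta/2$, in particular if
$\EE(\beta,\pi)<0$, then every $H^1$-bounded minimizing sequence for
$\EE(\beta,\pi)$ subconverges. All minimizing sequences are bounded if
$p<1+4/d$, provided that $\inf A>0$ when $d=1$ and $p\ge3$.
\item[(c)] If $M$ is $\RR^n$ or $\RR^{n+k}$, every maximizing sequence for
$\WW(\pi)$, scaled so that $\|u_\nu\|_2=\|\nabla u_\nu\|_2=1$, subconverges.
\end{enumerate}
In each case the limit is an extremizer, and a positive multiple of it solves
\eqref{pde}, in \textup{(b)} and \textup{(c)} for some $\lambda>-\delta$.
\end{main-theorem}

This is the existence theorem of \cite{MT}, stated there as Propositions 2.1.3,
2.2.10, 2.3.1 and 3.1.6. It also covers the axial cases of (b) and (c), which
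\cite{MT} leaves to the reader. In (b), \cite{MT} further assumes bounded
geometry and that the diameters of the orbits tend to infinity. We need neither,
and bounded geometry implies our proviso on $A$ (Appendix \ref{app:geom}). One
correction is necessary. When $d=1$, Proposition 2.2.10 of \cite{MT} allows every
$p>1$, but $\EE(\beta,\pi)=-\infty$ for $p>5$, and also for $p=5$ and large
$\beta$ (Appendix \ref{app:p}). We do not revisit the qualitative and dynamical
applications in \cite{MT}.

The proofs in \cite{MT} use the concentration-compactness method of Lions
\cite{L2} twice, for the spherical energy problem and for the axial problem. The
shortest standard alternative has two stages. One obtains a nonzero weak limit
from Lions's vanishing lemma or Lieb's translation lemma \cite{Lieb}, and then
excludes splitting by almost everywhere convergence, the Brezis--Lieb lemma
\cite{BL} and strict concavity; see \cite{Wil,BFV}. The simplification of Dietze
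and Nam \cite{DN} for the critical Sobolev inequality, recently used in
\cite{FGWW}, also begins by producing a nonzero weak limit. Here both stages are
replaced by Lemma \ref{lem:median}, whose proof is the product rule and
H\"older's inequality. No covering argument, subadditivity or rearrangement is
needed, and only one of the three problems requires a compactness argument.

The closest precedent we know is the work of Hundertmark and Lee \cite{HL} on
dispersion management. They obtain tightness directly, by showing with refined
multilinear estimates that a near maximizer cannot put much mass on each of two
distant half-lines. Lemma \ref{lem:median} is a bound of that kind. It combines
the IMS localization formula \cite{CFKS} with the H\"older step familiar from the
vanishing lemma, keeping the sharp constant. The radial estimates are forms of
those of Strauss \cite{Str} and Lions \cite{L1}; see \cite{dLP} for recent work
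on manifolds. In particular, the spherical case of (a) is Strauss's classical
argument, with a shorter radial lemma than that of \cite{MT}. Energy minimizers
are known to be minimizers at fixed frequency \cite{DST,JL}, and our reduction of
(b) to (a) applies this observation to sequences. The link between (a) and the
Weinstein functional \cite{W} is standard.

Section \ref{sec:sph} treats spherical vortices and reduces (b) and (c) to (a) in
both settings. Section \ref{sec:ax} proves (a) for axial vortices. The appendix
concerns only the comparison with the hypotheses of \cite{MT}.

\section{Spherical Vortices}\label{sec:sph}

We begin with facts common to both settings. We use the inequality
$|\nabla|u||\le|\nabla u|$ and the following classical results. Let $\Omega$ be
$\RR^m$, a half-space in $\RR^m$, or a compact $m$-dimensional manifold with
boundary. If $q\ge2$ and $\gamma=m(q-2)/2<q$, then
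\begin{equation}\label{GN}
\|u\|_{L^q(\Omega)}^q\le C\|u\|_{L^2(\Omega)}^{q-\gamma}\|u\|_{H^1(\Omega)}^\gamma
\end{equation}
(Gagliardo--Nirenberg). On $\RR^m$, $\|\nabla u\|_2$ may replace the $H^1$-norm.
For compact $\Omega$, the inclusion $H^1(\Omega)\subset L^q(\Omega)$ is compact
(Rellich).

Let $\lambda>-\delta$. Since
$F_\lambda(u)\ge t\|\nabla u\|_2^2+((1-t)\delta+\lambda)\|u\|_2^2$ for $0<t<1$,
taking $t$ small shows that $F_\lambda^{1/2}$ is an equivalent Hilbert norm on
$H^1_\pi(M)$. Set
\[
S_\lambda=\inf\{F_\lambda(u)/\|u\|_q^2: 0\ne u\in H^1_\pi(M)\},
\]
so that $\II(\beta,\pi)=\beta^{2/q}S_\lambda$. Call $(u_\nu)$
\emph{$\lambda$-optimal} if $\|u_\nu\|_q=1$ and $F_\lambda(u_\nu)\to S_\lambda$.
By homogeneity, (a) says that $S_\lambda>0$ and that $\lambda$-optimal sequences
subconverge. Call $(u_\nu)$ \emph{tight} if for each $\epsilon>0$ there is a
compact $K\subset M$ with $\limsup_\nu\int_{M\setminus K}|u_\nu|^q\dV\le\epsilon$.

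\begin{lemma}\label{lem:direct}
Suppose $H^1_\pi(M)$ maps boundedly into $L^q(M)$, and compactly into $L^q(K)$
for each compact $K$. Then $S_\lambda>0$, and a tight $\lambda$-optimal sequence
has a subsequence converging in $H^1$-norm. A positive multiple of the limit
solves \eqref{pde}.
\end{lemma}

\begin{proof}
Boundedness gives $S_\lambda>0$. Pass to a subsequence with a weak limit $u$ in
$H^1_\pi(M)$. Tightness and local compactness give $\|u\|_q\ge1$, so
\[
S_\lambda\le S_\lambda\|u\|_q^2\le F_\lambda(u)\le\lim F_\lambda(u_\nu)=S_\lambda.
\]
Thus $u$ attains $S_\lambda$ and the Hilbert norms converge, so $u_\nu\to u$
strongly. The first variation at $u$ gives
\[
(\nabla u,\nabla\psi)+\lambda(u,\psi)=S_\lambda(|u|^{p-1}u,\psi),
\qquad\psi\in H^1_\pi(M).
\]
For an arbitrary test function $\psi$, neither side changes when $\psi$ is
replaced by $\int_G\pi(g)^{-1}\psi(g\,\cdot)\,dg\in H^1_\pi(M)$. Hence the
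identity holds for all test functions, and $S_\lambda^{1/(p-1)}u$ solves
\eqref{pde}.
\end{proof}

\subsection{$F_\lambda$-minimizers}

Here $M$ is spherical. For $u\in H^1_\pi(M)$, the modulus $w=|u|$ depends only on
$r$. Let $I_1=I$ if $d=1$, and $I_1=[1,\infty)$ otherwise. On $I_1$, the function
$w$ is locally absolutely continuous, and $\eta$ is bounded.

\begin{lemma}\label{lem:radial}
For $s\in I_1$, we have $w(s)\le\sqrt2\,\eta(s)\|u\|_{H^1}$.
\end{lemma}

\begin{proof}
Averaging $w(s)\le w(t)+\int_s^{s+1}|w'|\,dr$ over $t\in[s,s+1]$ gives
\begin{equation}\label{avg}
w(s)\le\int_s^{s+1}(w+|w'|)\,dr.
\end{equation}
Now apply Cauchy's inequality with the weight $A$.
\end{proof}

It follows that, for $R\ge1$,
\begin{equation}\label{tail}
\int_{|r|\ge R}|u|^q\dV\le\|u\|_2^2\sup_{|s|\ge R}w(s)^{p-1}
\le C\sup_{|s|\ge R}\eta(s)^{p-1}\,\|u\|_{H^1}^q.
\end{equation}
The map $H^1_\pi(M)\to L^q(\{|r|\le R\})$ is compact. For $d=n$ this is Rellich's
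theorem. For $d=1$ it follows from Rellich's theorem in $L^2$ and the $L^\infty$
bound of Lemma \ref{lem:radial}. By \eqref{tail} and \eqref{eta}, the hypotheses
of Lemma \ref{lem:direct} hold, and every bounded sequence is tight. We have
proved the following.

\begin{proposition}
Part \textup{(a)} holds in the spherical setting.
\end{proposition}

\subsection{Energy minimizers}

The next result applies in both settings. Write $\EE=\EE(\beta,\pi)$.

\begin{lemma}\label{lem:energy}
Assume $\EE<\delta\beta/2$. Let $(u_\nu)$ be an $H^1$-bounded minimizing sequence
for $\EE$, with $J_p(u_\nu)\to L$. Then $L>0$, and $(u_\nu/\|u_\nu\|_q)$ is
$\lambda$-optimal for some $\lambda>-\delta$.
\end{lemma}

\begin{proof}
We have $\delta\beta/2>\EE=\lim E(u_\nu)\ge\delta\beta/2-L/q$, so $L>0$. Define
$\lambda$ by $\lambda\beta=(1-2/q)L-2\EE$; then $\lambda>-\delta$. If
$v\in H^1_\pi(M)$ and $\|v\|_2^2=\beta$, the inequality of arithmetic and
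geometric means gives
\[
F_\lambda(v)=2\bigl(E(v)-\EE\bigr)+\frac2qJ_p(v)+\Bigl(1-\frac2q\Bigr)L
\ \ge\ L^{1-2/q}\|v\|_q^2.
\]
By homogeneity, $S_\lambda\ge L^{1-2/q}$. The same identity gives
$F_\lambda(u_\nu)\to L$, and hence $F_\lambda(u_\nu/\|u_\nu\|_q)\to L^{1-2/q}$.
\end{proof}

\begin{proposition}\label{prop:energy}
In either setting, \textup{(a)} implies \textup{(b)}.
\end{proposition}

\begin{proof}
Given a bounded minimizing sequence, pass to a subsequence along which $J_p$
converges. By Lemma \ref{lem:energy} and (a), it subconverges. The limit is a
minimizer by continuity.

It remains to prove boundedness when $p<1+4/d$, that is, when $b<2$. On the set
$\|u\|_2^2=\beta$ we have $\frac12\|u\|_{H^1}^2=E(u)+\beta/2+J_p(u)/q$, so it is
enough to show there that
\[
J_p(u)\le C(1+\|u\|_{H^1})^\sigma\quad\text{for some }\sigma<2.
\]
In the axial setting this is \eqref{GN}, with $\sigma=b$. In the spherical
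setting, Lemma \ref{lem:radial} gives
\[
\int_{r\in I_1}|u|^q\dV\le\beta\sup_{I_1}w^{p-1}\le C\|u\|_{H^1}^{p-1}.
\]
This suffices if $d=1$ and $p<3$. If $d=n$, then $p-1\le b$, and we add
\eqref{GN} on $\{r\le1\}$. Finally, if $d=1$ and $\inf A>0$, applying \eqref{avg}
to $w^2$ gives $\sup w^2\le C\|u\|_2\|u\|_{H^1}$, so we may take
$\sigma=(p-1)/2=b$.
\end{proof}

\subsection{Weinstein functional maximizers}

Let $M=\RR^d$, with $d=n$ or $n+k$. Then $\delta=0$, and $\WW(\pi)<\infty$ by
\eqref{GN}. The substitutions $u\mapsto cu(t\,\cdot)$ preserve $H^1_\pi(M)$ and
the Weinstein quotient, so any maximizing sequence can be scaled as in (c). Take
$\lambda=a/b$. Since $a+b=q$, the inequality of the means gives, for
$v\in H^1_\pi(M)$,
\[
\frac bqF_\lambda(v)=\frac aq\|v\|_2^2+\frac bq\|\nabla v\|_2^2
\ge\bigl(\|v\|_2^a\|\nabla v\|_2^b\bigr)^{2/q}\ge\WW(\pi)^{-2/q}\|v\|_q^2.
\]
For $v=u_\nu$ as in (c), the left side is $1$ and the right side tends to $1$.
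Thus $(u_\nu/\|u_\nu\|_q)$ is $\lambda$-optimal, while
$\|u_\nu\|_q\to\WW(\pi)^{1/q}>0$. This proves the following.

\begin{proposition}\label{prop:W}
In either setting, \textup{(a)} implies \textup{(c)}.
\end{proposition}

\section{Axial Vortices}\label{sec:ax}

Now $M=\RR^n\times\RR^k$, and $\lambda>0$. The hypotheses of Lemma
\ref{lem:direct} hold by \eqref{GN} and Rellich's theorem. We need only show that
a $\lambda$-optimal sequence becomes tight after translations in $y$.

\subsection{$F_\lambda$-minimizers}

Symmetry controls the $x$ directions.

\begin{lemma}\label{lem:x}
For $u\in H^1_\pi(M)$ and $R\ge1$,
\[
\int_{|x|\ge R}|u|^q\dV\le CR^{-(n-1)(p-1)/2}\|u\|_{H^1}^q.
\]
\end{lemma}

\begin{proof}
Regard $\varphi=r^{(n-1)/2}|u|$ as a function of $(r,y)$ on the half-space
$\Omega=\{r>1\}\subset\RR^{1+k}$. There
$|\varphi|+|\nabla\varphi|\le Cr^{(n-1)/2}(|u|+|\nabla u|)$. Since $1+k<d$,
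\eqref{GN} gives
$\|\varphi\|_{L^q(\Omega)}\le C\|\varphi\|_{H^1(\Omega)}\le C\|u\|_{H^1}$. Now
integrate $|u|^qr^{n-1}=\varphi^qr^{-(n-1)(p-1)/2}$ over $r\ge R$.
\end{proof}

The $y$ directions are controlled by the next inequality, which is the main point
of the proof.

\begin{lemma}\label{lem:median}
Let $u\in H^1_\pi(M)$ with $\|u\|_q=1$, and let $\mu$ be the probability measure
$|u|^q\dV$. Let $f$ be one of the functions $\pm y_i$, and suppose
$\mu\{f>0\}=1/2$. Then, for every $R>0$,
\begin{equation}\label{median}
S_\lambda\le\mu\{f<R\}^{1-2/q}\Bigl(F_\lambda(u)+\frac4{R^2}\|u\|_2^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be $0$ where $f\le0$, a right angle where $f\ge R$, and linear in
$f$ in between. It is $G$-invariant, and $|\nabla\theta|\le2/R$. So
$v_1=u\cos\theta$ and $v_2=u\sin\theta$ belong to $H^1_\pi(M)$, and
\[
|v_1|^2+|v_2|^2=|u|^2,\qquad
|\nabla v_1|^2+|\nabla v_2|^2=|\nabla u|^2+|\nabla\theta|^2|u|^2.
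\]
They vanish outside $\{f<R\}$ and $\{f>0\}$, respectively. Both sets have measure
at most $m=\mu\{f<R\}$, because $m\ge1/2$. By H\"older's inequality and the
definition of $S_\lambda$,
\[
S_\lambda\int|u|^{q-2}|v_j|^2\dV\le m^{1-2/q}S_\lambda\|v_j\|_q^2
\le m^{1-2/q}F_\lambda(v_j).
\]
Adding the cases $j=1,2$ gives \eqref{median}.
\end{proof}

\begin{proposition}
Part \textup{(a)} holds in the axial setting.
\end{proposition}

\begin{proof}
Let $(u_\nu)$ be $\lambda$-optimal, and put $\mu_\nu=|u_\nu|^q\dV$. Hyperplanes
are $\mu_\nu$-null, so after translating $u_\nu$ in $y$ we have
$\mu_\nu\{\pm y_i>0\}=1/2$ for all $i$. Since
$\|u_\nu\|_2^2\le F_\lambda(u_\nu)/\lambda$ and
$F_\lambda(u_\nu)\to S_\lambda>0$, \eqref{median} yields
\[
\liminf_{\nu\to\infty}\mu_\nu\{\pm y_i<R\}
\ge\Bigl(1+\frac4{\lambda R^2}\Bigr)^{-q/(q-2)}.
\]
The right side tends to $1$ as $R\to\infty$. Together with Lemma \ref{lem:x},
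this shows that $(u_\nu)$ is tight. Apply Lemma \ref{lem:direct}.
\end{proof}

\begin{remark}
A sequence that spreads out in $y$ and a sequence that splits in $y$ both leave
mass far from a median. This is why one inequality excludes both. With the
variable $x$ absent, the same argument produces the classical ground state on
$\RR^k$, for every $k\ge1$.
\end{remark}

\subsection{Energy minimizers and Weinstein functional maximizers}

Parts (b) and (c) now follow from Propositions \ref{prop:energy} and
\ref{prop:W}. In all three parts, the limit is a multiple of a limit supplied by
Lemma \ref{lem:direct}, so a positive multiple of it solves \eqref{pde}. The Main
Theorem is proved.

On Euclidean space, the condition $\EE(\beta,\pi)<0$ is automatic when $p<1+4/d$.
Indeed, $t^{d/2}u(t\,\cdot)$ has the same mass as $u$, and its energy
$t^2\|\nabla u\|_2^2/2-t^bJ_p(u)/q$ is negative for small $t>0$.

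\appendix
\section{Auxiliary results}

Both remarks below concern (b) in the spherical setting with $d=1$.

\subsection{Bounded geometry}\label{app:geom}

A lower bound on the Ricci curvature, together with \eqref{eta}, implies
$\inf A>0$. The mean curvature $H=A'/A$ of the orbits satisfies the Riccati
inequality
\[
H'\le-\frac{H^2}{n-1}-\operatorname{Ric}(\partial_r,\partial_r)
\le C-\frac{H^2}{n-1}.
\]
If $|H(s)|$ exceeded a constant depending on $C$ and $n$, for some $|s|\ge2$,
then $H$ would blow up in $(s-1,s+1)$: forward if $H(s)<0$, and backward if
$H(s)>0$. So $H$ is bounded for $|s|\ge2$. There $1/A(s)$ is comparable to
$\eta(s)^2$, and hence $A(s)\to\infty$. As $A$ is continuous and positive on $I$,
the claim follows.

\subsection{The exponents $p\ge5$}\label{app:p}

Since $H^1_\pi(M)\ne0$, the stabilizer of a point $\omega_0\in\Sph^{n-1}$ fixes a
unit vector $e\in V$. Put $Y(g\omega_0)=\pi(g)e$. Take $r_0$ in the interior of
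$I$ and a nonzero $\psi\in C_0^\infty(\RR)$. For large $t$, let
\[
u_t(r,\omega)=c_t\,t^{1/2}\psi\bigl(t(r-r_0)\bigr)Y(\omega),
\]
with $c_t>0$ chosen so that $\|u_t\|_2^2=\beta$. Then $c_t^2/\beta$ tends to a
positive limit, and
\[
E(u_t)\le C\beta t^2-C^{-1}\beta^{q/2}t^{(p-1)/2},
\]
with $C$ independent of $t$ and $\beta$. Thus $\EE(\beta,\pi)=-\infty$ if $p>5$,
or if $p=5$ and $\beta$ is large, and then no minimizer exists. The exterior of a
ball in $\RR^n$ is an example within the scope of \cite{MT}.

For $p=5$, let $\beta_*$ be the supremum of the masses at which $\EE$ is finite,
or $0$ if there are none. If $\beta<\beta_*$, choose $\tau>1$ with
$\EE(\tau^2\beta,\pi)>-\infty$. For $\|u\|_2^2=\beta$,
\[
\frac{\tau^4-1}6J_p(u)=E(u)-\tau^{-2}E(\tau u)
\le E(u)-\tau^{-2}\EE(\tau^2\beta,\pi).
\]
So minimizing sequences are bounded, and (b) applies to all of them whenever
$\EE(\beta,\pi)<\delta\beta/2$. At the single mass $\beta=\beta_*$, our
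conclusion is limited to bounded minimizing sequences.

\end{document}
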